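\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\step}[2]{\par\smallskip\textbf{#1:} \textit{#2}}

\title{The minimum number of maximum matchings in bipartite multigraphs
with large neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a bipartite multigraph with parts $X$ and $Y$ of sizes $n$ and
$n+t$, in which every nonempty proper subset of $X$ has more neighbors than
elements. Kostochka, West, and Xiang asked for the least possible number of
maximum matchings in $G$ when every vertex has at least $r$ neighbors, and they
solved the case $r=2$. For all $r\ge3$, $t\ge0$, and $n\ge2r+C$, where $C$ is
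an absolute constant, we show that the answer is
$\frac{(r-1)!\,(r+t-1)!}{t!}[(r-1)(r+t-1)(n-2r+1)+rt]$.
The formula fails at $n=2r$ for large $r$. We also obtain sharp bounds in terms
of the number of edges, and a sharp two-sided version of the bound of M.~Hall.
\end{abstract}

\section{Introduction}

This paper concerns bipartite multigraphs that have as few maximum matchings as
their neighborhood sizes allow. Our terminology follows Kostochka, West, and
Xiang~\cite{KWX}. An \emph{$X,Y$-bigraph} is a bipartite multigraph with parts
$X$ and $Y$; we put $n=|X|$. Degrees count edges with multiplicity, while
neighborhoods count distinct vertices. We write $\Phi(G)$ for the number of
maximum matchings and $\delta_X(G)$ for the least degree in $X$. An
\emph{$X$-matching} is a matching that covers $X$.

Suppose that $G$ has an $X$-matching, that $n\ge r$, and that each vertex of $X$
has at least $r$ neighbors. M.~Hall~\cite{MH} proved $\Phi(G)\ge r!$. If also
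$\delta_X(G)\ge k\ge r$, then \cite[Theorem 1.1]{KWX} gives
\begin{equation}\label{kwx1}
\Phi(G)\ge r!\,(k-r+1).
\end{equation}
Growth with $n$ requires a further condition. The bigraph is \emph{$X$-surplus}
if $|N(S)|>|S|$ for every nonempty proper subset $S$ of $X$. Suppose that $G$ is
$X$-surplus with $|Y|=n+t$, that it has $2(n+t)+b$ edges, and that every vertex
has at least two neighbors. Then \cite[Theorem 1.5]{KWX} gives the sharp bound
\begin{equation}\label{kwx2}
\Phi(G)\ge[(n-1)t+2+b](t+1).
\end{equation}
The main problem left open there \cite[Question 4.7]{KWX} is to find the minimum
when every vertex has at least $r$ neighbors.

The case $t=0$ is the problem of minimizing the permanent of a fully
indecomposable matrix. Minc~\cite{Mi} proved $\Phi(G)\ge|E(G)|-2n+2$, and
Gibson~\cite{Gi} and Hartfiel~\cite{Ha} improved this under a degree condition on
one part. For minimum degree $3$, de Carvalho, Lucchesi, and Murty~\cite{CLM}
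proved $\Phi(G)\ge4n-4$ for $n\ge7$. Feng and Zhou~\cite{FZ} obtained $6n-24$ for
simple graphs in the course of proving the biwheel conjecture. We answer the
question for all $r$ and $t$, except for a range of $n$ ending at $2r+O(1)$.
For $(r,t)=(3,0)$ the answer is $16n-80$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for $r\ge3$,
$t\ge0$, and $n\ge2r+C$. Among $X$-surplus $X,Y$-bigraphs with $|X|=n$ and
$|Y|=n+t$ in which every vertex has at least $r$ neighbors, the minimum of
$\Phi$ is
$$\frac{(r-1)!\,(r+t-1)!}{t!}\big[(r-1)(r+t-1)(n-2r+1)+rt\big].$$
Furthermore, let $b_0=(r-1)(n-2r)-1$. If such a bigraph $G$ has $r(n+t)+b$ edges
with $b\ge b_0$, then
\begin{equation}\label{edgebound}
\Phi(G)\ge\frac{(r-1)!\,(r+t-1)!}{t!}\big[(r-1)(r+t-1)(n-2r+1)+rt+b-b_0\big],
\end{equation}
except that for $(r,t)=(3,0)$ the right side must be replaced by its minimum
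with $n^2-4n+9+2b$. The resulting bound is sharp for every $b\ge b_0$.
\end{theorem}

Construction 4.4 of \cite{KWX} attains \eqref{edgebound} for $b>b_0$, so it is
one edge away from the overall minimum. Our constant $C$ is large, and we have
not tried to optimize it. It cannot be omitted, since the formula is false for
$n=2r$ and $t=0$ when $r$ is large (Construction~\ref{small}).

When only the neighborhoods in $Y$ are restricted, no lower bound on $n$ is
needed.

\begin{theorem}\label{oneside}
Let $G$ be an $X$-surplus $X,Y$-bigraph with $|X|=n\ge2$, $|Y|=n+t$, and
$s(n+t)+b$ edges, where $s\ge1$ and $s+t\ge2$. If every vertex of $Y$ has at
least $s$ neighbors, then
$$\Phi(G)\ge\frac{(s+t-1)!}{t!}\big[(n-s+1)(s+t-2)+2+b\big].$$
This is sharp whenever $n\ge s\ge2$ and $t,b\ge0$.
\end{theorem}

The case $s=2$ is \eqref{kwx2}, and the case $s=1$ is the bound
$|E(G)|+(n-1)(t-2)$ of Liu and Liu~\cite{LL}. Our last result drops the surplus
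condition and improves \eqref{kwx1} by the factor $(s+t)!/t!$. For $r=s$ it was
proved in \cite[Theorem 4.3]{KWX} under the additional hypothesis that
$|N(S)|=|S|$ for some nonempty proper subset $S$ of $X$.

\begin{theorem}\label{twohall}
There is an absolute constant $C$ such that the following holds for $k\ge r\ge1$,
$s\ge1$, $s+t\ge3$, and $n\ge r+s+C$. Let $G$ be an $X,Y$-bigraph with $|X|=n$,
$|Y|=n+t$, and $\delta_X(G)\ge k$ that has an $X$-matching. If the vertices of $X$
have at least $r$ neighbors and those of $Y$ have at least $s$, then
$\Phi(G)\ge r!\,(k-r+1)(s+t)!/t!$. This is sharp.
\end{theorem}

Section 2 proves Theorem~\ref{oneside}. Section 3 shows that a well spread
fractional perfect matching forces many more perfect matchings than our bounds
require. It uses the stable polynomial method of Gurvits~\cite{Gu} and of Anari
and Oveis Gharan~\cite{AO}. Section 4 proves Theorem~\ref{main}. There we show
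that either the edge probabilities of a random perfect matching are spread, or
deleting two suitable vertices leaves few perfect matchings; the second
alternative leads to the extremal structure. Section 5 proves
Theorem~\ref{twohall}.

The switching argument in Lemma~\ref{switch} is standard (see \cite{JSV}). For
minimum degree $3$, Feng and Zhou~\cite{FZ} use the Bethe bound, the branching
argument in Step 2 of Theorem~\ref{balanced}, and a count of alternating paths
that corresponds to our Step 4 when all cells are single edges.

\section{Neighborhood Restrictions on One Part}

We first collect known facts; see \cite{LP}. A bigraph is \emph{elementary} if it
has a perfect matching and is $X$-surplus. Equivalently, it is connected and
every edge lies in a perfect matching. In that case $G-x-y$ has a perfect
matching for all $x\in X$ and $y\in Y$. Let $\cE(n,r,s)$ be the family of
elementary $X,Y$-bigraphs with $n$ vertices in each part in which the vertices of
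$X$ have at least $r$ neighbors and those of $Y$ have at least $s$.

The vertex set of a bigraph with a perfect matching can be partitioned into sets
inducing elementary subgraphs $B_1,\dots,B_h$, so that an edge with its $X$-end
in $B_i$ has its $Y$-end in $B_1\cup\dots\cup B_i$. We call these subgraphs
\emph{cells}. Note that $\Phi(G)=\prod\Phi(B_i)$, and that the $X$-vertices of
$B_1$ and the $Y$-vertices of $B_h$ have no neighbors outside their own cells.

We use Minc's bound $\Phi(G)\ge|E(G)|-2n+2$ for elementary multigraphs
\cite[Theorem 1.7]{KWX}. We also use Ostrand's refinement~\cite{Os} of Hall's
bound: if $G$ has an $X$-matching and the neighborhood sizes in $X$ are
$d_1\le\dots\le d_n$, then $\Phi(G)\ge\prod_i\max\{1,d_i-i+1\}$.

When $|Y|=n+t$, we follow \cite{KWX} in forming $G^+$ by adding $t$ vertices to
$X$, each joined once to every vertex of $Y$. If $G$ has an $X$-matching, then
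$\Phi(G^+)=t!\,\Phi(G)$. If $G$ is $X$-surplus with $n\ge2$ and no isolated
vertex, then $G^+$ is elementary.

\begin{construction}\label{con1}
\textit{Sharpness for Theorem~\ref{oneside}.}
Take a complete bigraph with parts $S\subseteq X$ and $S'\subseteq Y$ of sizes
$s$ and $s+t-1$, and a disjoint path with $n-s$ vertices in $X$ and $n-s+1$ in
$Y$. Join the $Y$-vertices of the path to $S$ so that each has exactly $s$
neighbors and every vertex of $S$ is used. Then add $b$ further edges of this
kind. The result is $X$-surplus and has $(s-2)(n-s+1)+2+b$ edges from $S$ to the
path. Each of them lies in $(s+t-1)!/t!$ $X$-matchings, and no matching covering
$X$ uses two of them. Another $(n-s+1)t\,(s+t-1)!/t!$ $X$-matchings use none.
The total equals the bound.
\end{construction}

\begin{theorem}\label{one}
If $G$ is elementary with $m$ edges, and every vertex of $X$ has at least $r$
neighbors, where $r\ge2$, then
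$\Phi(G)\ge(r-1)!\,[m-2n+2-(r-1)(r-2)]$.
\end{theorem}

\begin{proof}
We use induction on $r$; the case $r=2$ is Minc's bound. Let $r\ge3$. By Hall's
bound each edge lies in at least $(r-1)!$ perfect matchings, so we may assume
that $G$ is simple.

Let $S$ be a minimal nonempty subset of $X$ with $|N(S)|=|S|+1$. It exists
because every set of $n-1$ vertices of $X$ satisfies this equation. Write
$|S|=r-1+\ell$, and let $r|S|+\xi$ be the number of edges incident to $S$, so
that $\ell,\xi\ge0$. For $y\in N(S)$, let $d(y)$ be the number of neighbors of
$y$ in $S$, and let $G_y=G[S\cup N(S)]-y$. By the minimality of $S$, we have
$d(y)\ge2$, and $G_y$ is elementary. The induction hypothesis gives
$$\Phi(G_y)\ge(r-2)!\,(r-1+\varepsilon(y)),\qquad\text{where}\quad
\varepsilon(y)=(r-3)\ell+\xi+|S|-d(y)\ge0.$$

Form $G'$ by deleting $S$ and merging $N(S)$ into one vertex. Every perfect
matching of $G$ has exactly one edge from $X-S$ to $N(S)$, so it yields a perfect
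matching of $G'$. Hence $G'$ is elementary. Let $\mu(y)$ count the perfect
matchings of $G'$ whose edge at the merged vertex comes from an edge at $y$. Then
$$\Phi(G)=\sum_y\mu(y)\Phi(G_y)\ge
(r-1)!\,\Phi(G')+(r-2)!\sum_y\mu(y)\varepsilon(y).$$
With $\Delta=(r-2)\ell+\xi$, Minc's bound gives
$\Phi(G')\ge m-2n+2-(r-1)(r-2)-\Delta$. It therefore suffices to prove
$\sum\mu(y)\varepsilon(y)\ge(r-1)\Delta$. Let $T=N(S)\cap N(X-S)$; note that
$\mu\ge1$ on $T$.

\step{Case 1}{$|T|\ge r$.}
Choose $r$ vertices of $T$. The other $\ell$ vertices of $N(S)$ receive at least
$2\ell$ edges from $S$. Hence the sum of $\varepsilon$ over the chosen vertices is
at least $r(r-3)\ell+r\xi+2\ell-\xi$, which equals $(r-1)\Delta$.

\step{Case 2}{$|T|<r$.}
Here $|X-S|\ge2$, so $\sum\mu(y)=\Phi(G')\ge2(r-1)$ by Minc's bound. If $r\ge4$,
then $\varepsilon(y)\ge\Delta/2$ for all $y$, which suffices. Let $r=3$. Since
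$|N(X-S)|>|X-S|$, we have $|T|=2$; write $T=\{y_1,y_2\}$. Hall's bound gives
$\mu(y_i)\ge2$. The other $\ell+1$ vertices of $N(S)$ receive at least $2\ell+2$
edges from $S$, so $\varepsilon(y_1)+\varepsilon(y_2)\ge\ell+\xi=\Delta$.
\end{proof}

Theorem~\ref{oneside} follows by applying Theorem~\ref{one} to $G^+$, with the
parts exchanged and $r=s+t$. Since $m\ge rn$, Theorem~\ref{one} also gives
\begin{equation}\label{growth}
\Phi(G)\ge r!\,\big(1+(n-r)/3\big)\qquad\text{for $G\in\cE(n,r,2)$ and $r\ge3$.}
\end{equation}

\section{Spread Fractional Matchings}

A \emph{fractional perfect matching} $P$ gives the edges nonnegative weights
$P_e$ that sum to $1$ at each vertex. Parallel edges are weighted separately. It
is \emph{$\sigma$-spread at $v$} if any two edges at $v$ have total weight at most
$1-\sigma$. It is \emph{$\sigma$-spread} if all weights are positive and it is
$\sigma$-spread at all but at most $1/\sigma$ vertices.

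\begin{theorem}\label{spread}
For $0<\sigma<1$ there is $j_0$ with the following property. Let
$G\in\cE(n,r,s)$, where $r,s\ge2$ and $j=n-r-s\ge j_0$. Suppose that every vertex
of $X$ has degree at least $k$, where $k\ge r$, except possibly for fewer than $s$
vertices that are adjacent to all of $Y$. If $G$ has a $\sigma$-spread fractional
perfect matching, then $\Phi(G)\ge(k-r+1)\,r!\,s!\,\e^{\sigma j/400}$.
\end{theorem}

For a fractional perfect matching $P$, let $p_v$ be the largest weight at $v$,
and let
$$F(P)=\sum_e\big[-P_e\log P_e+(1-P_e)\log(1-P_e)\big].$$
The \emph{Bethe bound} $\log\Phi(G)\ge F(P)$ is due to Schrijver~\cite{Sc} and
Gurvits~\cite{Gu2}. It loses a factor of order $\sqrt r$ on $K_{r,r}$, and we
need to recover such factors. We use two results on real stable polynomials with
nonnegative coefficients.
\begin{itemize}
\item[(A)] If $g$ is multiaffine and $a$ is a probability vector, then
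$\sum_i\partial_ig(0)\ge\prod_i(1-a_i)^{1-a_i}\inf_{z>0}g(z)/z^a$.
This is \cite[Theorem 1.1]{AO}, with $\sum z_i$ as the second polynomial.
\item[(B)] If $g$ is univariate of degree at most $d$, then
$g'(0)\ge(1-1/d)^{d-1}\inf_{z>0}g(z)/z$; see \cite{Gu}.
\end{itemize}

\begin{lemma}\label{hybrid}
Let $P$ be a fractional perfect matching of $G$. Order $Y$ as $y_1,\dots,y_n$,
and let $d_i=|N(\{y_1,\dots,y_i\})|-i+1$. Then
$\log\Phi(G)\ge F(P)+\sum_i\max\{0,\frac1{2d_i}-p_{y_i}\}$.
\end{lemma}

\begin{proof}
Let $f_0=\prod_{x\in X}\sum_{e\ni x}z_e$. Obtain $f_i$ from $f_{i-1}$ by setting
all variables at $y_i$ equal to $z$ and taking the coefficient of $z$. These
operations preserve real stability, and $f_n=\Phi(G)$. The degree in $z$ at step
$i$ is at most $d_i$, because $i-1$ vertices of $N(\{y_1,\dots,y_i\})$ are already
matched in each monomial.

Let $c_i=\inf_{z>0}f_i/\prod z_e^{P_e}$, where the product is over the remaining
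variables. The weighted AM--GM inequality gives $\log c_0\ge-\sum P_e\log P_e$.
Let $\psi(p)=p+(1-p)\log(1-p)$, so that $p^2/2\le\psi(p)\le p^2$. Fixing the
variables not at $y_i$ and applying (A) and (B), respectively, shows that
$\log c_i-\log c_{i-1}$ is at least each of
$$\sum_{e\ni y_i}(1-P_e)\log(1-P_e)=-1+\sum_{e\ni y_i}\psi(P_e)
\qquad\text{and}\qquad -1+d_i\psi(1/d_i).$$
The first is at most $-1+p_{y_i}$, and the second is at least $-1+1/(2d_i)$. Now
sum over $i$.
\end{proof}

Let $\chi(p)=-\log(1-p)-p=\sum_{i\ge2}p^i/i$. When all weights lie in $(0,1)$, put
$$\chi_v=\sum_{e\ni v}\chi(P_e)\qquad\text{and}\qquad
T_v(e)=-\log\big(P_e(1-P_e)\big)-1-\chi_v\quad\text{for $e\ni v$}.$$

\begin{lemma}\label{local}
We have $\chi_v\le-\log(1-p_v)$ and $T_v(e)\ge0$. If $e$ is not one of the two
heaviest edges at $v$ (with ties broken arbitrarily), then $T_v(e)\ge1/5$.
\end{lemma}

\begin{proof}
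Let the weights at $v$ be $a_1\ge a_2\ge\cdots$, with $P_e=a_i$. Since $\chi(p)/p$
is increasing, $\chi_v\le\chi(a_1)/a_1\le-\log(1-a_1)$. Also
$T_v(e)=\chi(1-a_i)-\sum_{l\ne i}\chi(a_l)\ge0$, by superadditivity.

For $i\ge3$, put $\varepsilon=1-a_1$ and $\theta=a_i/\varepsilon$. Then
$\theta\le1/2$, and $a_i\le a_1$ gives $\varepsilon\le1/(1+\theta)$. For $l\ge2$ we
have $a_l\le1/2$, so $\chi(a_l)\le(2\log2-1)a_l$. Using
$\log(1/\theta)\ge2(1-\theta)/(1+\theta)$, we obtain
$$T_v(e)\ge\log\frac1\theta-(2\log2)\,\varepsilon(1-\theta)
\ge(1-\log2)\log\frac1\theta\ge(1-\log2)\log2>\frac15.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spread}]
Let $Q$ be the spread fractional perfect matching, and let $\kappa=k-r+1$. The
term $O(1)$ will depend only on $\sigma$. Let $X^*$ be the set of exceptional
vertices, with $|X^*|=t<s$. Replace each edge at $X^*$ by $M=k+2s$ copies, and
divide its weight in $Q$ equally among them. Now $\delta_X(G)\ge k$, the weighting
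$Q$ is still $\sigma$-spread, and $\Phi$ has been multiplied by $M^t$. Choose a
fractional perfect matching $P$ of the new graph that maximizes $F$.

\step{Step 1}{There are positive numbers $w_v$ with $P_e(1-P_e)=w_xw_y$ for every
edge $e=xy$.}
Moving from $P$ to $(1-\varepsilon)P+\varepsilon Q$ changes $F$ by
$$\varepsilon\log\frac1\varepsilon\,
\Big[\sum_{P_e=0}Q_e-\sum_{P_e=1}(1-Q_e)\Big]+O_{G,P,Q}(\varepsilon).$$
Let $A$ be the set of vertices covered by edges of $P$-weight $1$. The second sum
is the $Q$-weight of the edges with $P_e=0$ whose $X$-end is in $A$, and the same
holds with $Y$ in place of $X$. By maximality, every edge with $P_e=0$ therefore
has both ends in $A$. Thus no edge leaves $A$, so $A$ is empty or $A=V(G)$. In the
latter case $F(P)=0$. However, Lemma~\ref{local} applied to $Q$ gives
$F(Q)=\frac12\sum_v\sum_{e\ni v}Q_eT_v(e)>0$, since some vertex has at least three
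edges when $j_0$ is large. Hence $0<P_e<1$ for all $e$, and the claim is the
Lagrange condition at $P$.

From now on $p_v$, $\chi_v$, and $T_v$ refer to $P$. Step 1 gives
\begin{equation}\label{Fw}
F(P)=-\sum_v\log w_v-n-\sum_e\chi(P_e).
\end{equation}

\step{Step 2}{The vertices with smallest $w_v$ account for the factorials.}
List $Y$ as $y_1,y_2,\dots$ and $X-X^*$ as $x_1,x_2,\dots$, both in increasing
order of $w$. Put
$$\beta=(k-r)w_{y_1}+\sum_{i<r}w_{y_i},\qquad
\alpha=(M-1)\sum_{x\in X^*}w_x+\sum_{i<s-t}w_{x_i},\qquad z=\frac1{\alpha\beta}.$$
Let $q_x=\beta w_x$ and $q_y=\alpha w_y$. Summing $P_e\ge w_xw_y$ over all edges at
a vertex except a heaviest one, we obtain
\begin{equation}\label{q}
q_v\le1-p_v\quad\text{for all $v$},\qquad\qquad
P_e(1-P_e)=zq_xq_y\quad\text{for $e=xy$}.
\end{equation}
Define
$$Y_0=\{y_i: i\le r,\ w_{y_i}<\beta/2\},\qquad
X_0=X^*\cup\{x_i: i\le s-t,\ w_{x_i}<\alpha/2\}.$$
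Let $X_1=X-X_0$, $Y_1=Y-Y_0$, and $V_1=X_1\cup Y_1$, and let $E_1$ be the set of
edges within $V_1$. Put $j'=n-|X_0|-|Y_0|$ and $D=\sum_{v\in V_1}(1-q_v)$. Note that
$j'\ge j$, that $|X_1|\ge r$ and $|Y_1|\ge s$, and that $E_1$ has $Q$-weight at least
$j'$.

By \eqref{q}, an edge $e$ at $y$ satisfies $P_e(1-P_e)\le(1-P_e)w_y/\beta$, so
$p_y\le w_y/\beta$. Hence $p_y<1/2$ on $Y_0$ and $\sum_{Y_0}p_y\le3/2$. The same
holds for $X_0$. Since $\chi(p)\le p^2$ for $p\le1/2$, we conclude that
$\sum_{e\notin E_1}\chi(P_e)\le3$.

The AM--GM inequality gives $\prod_{i<r}(\beta/w_{y_i})\ge\kappa(r-1)^{r-1}$. At most
two of these $r-1$ vertices lie outside $Y_0$, and their factors are at most $2$.
Let $\theta=w_{y_r}/\beta$. Every $x\in X$ has a neighbor $y$ with
$w_y\ge\theta\beta$, so $1-q_x\ge p_x\ge\theta q_x$. Thus $D\ge r\theta/(1+\theta)$. If
$y_r\in Y_0$, then its factor $1/\theta$ is at least $r/(3D)$, and otherwise
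$1\ge r/(3D)$. This proves the first of the following inequalities:
$$\prod_{y\in Y_0}\frac\beta{w_y}\ge\frac{\kappa r^r}{12\e D},\qquad\qquad
\prod_{x\in X_0}\frac\alpha{w_x}\ge\frac{(M-1)^ts^s}{12\e D}.$$
The second follows in the same way, with $x_{s-t}$ in place of $y_r$. Note that
$(M-1)^t\ge M^t/2$. Substituting into \eqref{Fw} and using $n\le r+s+j'$, we obtain
\begin{equation}\label{FG}
F(P)\ge\log\big(\kappa M^t(r/\e)^r(s/\e)^s\big)+\Gamma-2\log D-O(1),
\end{equation}
where $\Gamma=\sum_{v\in V_1}\big(\log(1/q_v)-\chi_v/2\big)-j'\log(\e z)$.

\step{Step 3}{$\Gamma\ge\sigma D/10+j'L-1$, where $L=\max\{0,-\log(\e z)\}$.}
Lemma~\ref{local} and \eqref{q} give $\chi_v\le\log(1/q_v)$. If $\e z\le1$, then
$\Gamma\ge D/2+j'L$ follows at once.

Suppose $\e z>1$. Then $j'\log(\e z)\le\sum_{e\in E_1}Q_e\log(\e z)$. Multiply the
term of $v$ in $\Gamma$ by $\sum_{e\ni v}Q_e$, which equals $1$, and regroup using
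\eqref{q}:
$$2\Gamma\ge\sum_{v\in V_1}\Big[\sum_{e\ni v,\ e\in E_1}Q_eT_v(e)
+\sum_{e\ni v,\ e\notin E_1}Q_e\big(2\log(1/q_v)-\chi_v\big)\Big].$$
By Lemma~\ref{local}, the coefficient of each $Q_e$ is nonnegative, and it is at
least $(1-q_v)/5$ for all but two edges at $v$. Since $Q$ is $\sigma$-spread,
$2\Gamma\ge(\sigma/5)(D-1/\sigma)$.

\step{Step 4}{$\log\Phi(G)\ge F(P)+\frac12\log(rs)-\log(D+1)-L/2-O(1)$.}
Let $\zeta=\min\{z,1/\e\}=\e^{-1-L}$. Let $U=\{v\in V_1: 1-q_v\ge\zeta/2\}$ and
$u=|U|$. If an edge $e=xy$ in $E_1$ had no end in $U$, then $q_x,q_y>0.8$, and
$P_e\ge zq_xq_y>\zeta/2>1-q_x$ would contradict \eqref{q}. Hence $U$ covers $E_1$,
and
\begin{equation}\label{u}
j'\le u\le2\e^{1+L}D.
\end{equation}
For $S=Y_1-U$ we have $N(S)\subseteq X_0\cup(U\cap X)$, so $|N(S)|-|S|\le u$. Apply
Lemma~\ref{hybrid} with $S$ first, in decreasing order of $p_y$, and with $Y_0$
last.

The $i$th vertex from the end of $Y$ has $d\le i$, and $|Y_0|+1\ge r/3$. Thus $Y_0$
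contributes at least $\frac12\log(r/3)-3/2$. The $i$th vertex from the end of $S$
has $d\le u+i$. Let $a=\lfloor|S|/(D+1)\rfloor$. Since $\sum_Sp_y\le D$, the values
$p_y$ on the last $a$ vertices of $S$ sum to at most $1$. Also
$u+a+1\ge|Y_1|/(D+1)\ge s/(D+1)$. Hence these vertices contribute at least
$$\frac12\log\frac{u+a+1}{u+1}-1\ge\frac12\log\frac{s}{(D+1)(u+1)}-1.$$
The claim now follows from \eqref{u}.

\smallskip
Combining \eqref{FG}, Steps 3 and 4, and Stirling's formula gives
$$\log\frac{\Phi(G)}{\kappa M^t\,r!\,s!}\ge
\frac{\sigma D}{10}-3\log(D+1)+\Big(j'-\frac12\Big)L-O(1)
\ge\frac{\sigma D}{20}+\frac{jL}2-O(1).$$
If $L<1$, then $D\ge j/15$ by \eqref{u}. Whether or not $L<1$, the right side is
therefore at least $\sigma j/300-O(1)$, which suffices when $j_0$ is large.
\end{proof}

\section{Neighborhood Restrictions on Both Parts}

We begin with the extremal graphs. The first family is a modification of
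\cite[Construction 4.4]{KWX}.

\begin{construction}\label{con2}
\textit{Sharpness for Theorem~\ref{main}.}
Let $\tau=n-2r+1\ge2$. Let $X=R\cup T\cup S$ and $Y=R'\cup T'\cup S'$, where
$$|R|=r-1,\quad|R'|=|S|=r,\quad|T|=|T'|=\tau,\quad|S'|=r+t-1.$$
Join $R$ completely to $R'$, join $S$ completely to $S'$, and match $T$ to $T'$.
Give each vertex of $T$ exactly $r-1$ neighbors in $R'$, and each vertex of $T'$
exactly $r-1$ neighbors in $S$, so that all of $R'$ and $S$ is used. Finally add
$a\ge0$ edges between $S$ and $R'$. Every vertex has at least $r$ neighbors, and
$b=b_0+a$.

Let $A$ be a nonempty proper subset of $X$. If $A-S$ is nonempty, then it has more
than $|A-S|$ neighbors outside $S'$. Each vertex of $S$ is adjacent to all of $S'$
and to some vertex of $T'$, so $|N(A)|>|A|$ when $S\not\subseteq A$. If
$S\subseteq A$, then $N(A)$ contains $S'\cup T'$. It also contains $R'$ if $A$ meets
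$R$, and at least two vertices of $R'$ if $A$ meets $T$. Hence the graph is
$X$-surplus.

In an $X$-matching, the edges at $R$ miss one vertex $y$ of $R'$, and for each $y$
they can be chosen in $(r-1)!$ ways. Count the rest of the matching in units of
$(r+t-1)!/t!$, summed over $y$. Leaving $y$ uncovered gives $rt$ units, matching it
into $S$ gives $a$, and matching it into $T$ gives $\tau(r-1)(r-1+t)$. Thus equality
holds in \eqref{edgebound}.

For $(r,t)=(3,0)$ we also use the \emph{biwheel}. It consists of a cycle of length
$2n-2$ and two hubs, each adjacent to one color class of the cycle, and it has
$(n-1)^2$ perfect matchings. Adding $b-n+4$ edges between the hubs gives $3n+b$
edges and $n^2-4n+9+2b$ perfect matchings.
\end{construction}

For elementary $G$, let $c(x,y)=\Phi(G-x-y)/\Phi(G)$. Setting $Q_e=c(x,y)$ for each
edge $e=xy$ gives the probability that a uniformly random perfect matching uses
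$e$. This $Q$ is a fractional perfect matching with positive weights.

\begin{lemma}\label{switch}
Let $e=xy$ and $e'$ be the heaviest and second heaviest edges at a vertex $v$ under
$Q$. Let $I$ and $J$ consist of the vertices in $N(y)$ and $N(x)$, respectively,
that are incident to neither $e$ nor $e'$. If
$\sum_{x'\in I,\,y'\in J}c(x',y')\ge\eta$, where $0<\eta\le1$, then $Q$ is
$(\eta/5)$-spread at $v$.
\end{lemma}

\begin{proof}
By symmetry we may assume $v=x$. Let $x'\in I$ and $y'\in J$. Given perfect
matchings of $G-x-y$ and $G-x'-y'$, the alternating path that starts at $x$ ends
at $y$ or at $x'$. Exchanging the two matchings along this path is injective, so
$$c(x,y)c(x',y')\le\frac{\Phi(G-x-x'-y-y')}{\Phi(G)}+c(x,y')c(x',y).$$
Summed over $x'\in I$, each term on the right gives at most $c(x,y')$, by expansion
at $y$. Summing also over $y'\in J$ gives $\eta Q_e\le2(1-Q_e-Q_{e'})$. Since
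$Q_{e'}\le Q_e$, we obtain $1-Q_e-Q_{e'}\ge\eta/(4+\eta)\ge\eta/5$.
\end{proof}

We now treat parts of equal size. Put
$$K=(r-1)!\,(s-1)!,\qquad\rho=(r-1)(s-1),\qquad\tau=n-r-s+1,$$
and let $m_0=r(r-1)+s(s-1)+\tau(r+s-1)$.

\begin{theorem}\label{balanced}
There is an absolute constant $C$ such that the following holds for $r,s\ge3$ and
$n\ge r+s+C$. If $G\in\cE(n,r,s)$ is simple with $m$ edges, and $t$ vertices of $X$
are adjacent to all of $Y$, where $0\le t\le s$, then
$$\Phi(G)\ge K\big[\rho\tau+\max\{rt,\,m-m_0\}\big].$$
\end{theorem}

\begin{proof}
We use induction on $r+s$ and then on $m$. We take $C$, and hence $\tau$, large
enough for finitely many numerical inequalities that do not involve $r$ or $s$.

\step{Step 1}{Let $x\in X$ and $y\in Y$. If $G-x-y$ is not elementary, then
$\Phi(G-x-y)\ge K$. If it is elementary and $(r,s)\ne(3,3)$, then
$\Phi(G-x-y)\ge K\tau/6\ge K$.}
For the first claim, apply Hall's bound to the first and last cells. The second
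follows from the induction hypothesis when $r,s\ge4$, and from \eqref{growth} when
exactly one of $r$ and $s$ equals $3$.

\step{Step 2}{We may assume $\Phi(G)\le K\rho(\tau+5)$.}
Suppose not. Since $rt\le5\rho$, only the bound involving $m$ remains. If
$m\le(r+s-1)n$, then $m-m_0\le2rs\le5\rho$, and we are done.

Let $m>(r+s-1)n$. Contracting a perfect matching and directing the other edges
from $X$ to $Y$ gives a strongly connected digraph. The matching, an in-branching,
and an out-branching with the same root yield an elementary spanning subgraph with
at most $3n$ edges and minimum degree at least $2$. Adding at most $(r+s-4)n$ edges
restores the neighborhood conditions. Hence some edge $xy$ can be deleted without
leaving $\cE(n,r,s)$. This edge lies in at least $K$ perfect matchings. That follows
from Step 1 unless $r=s=3$ and $G-x-y$ is elementary; in that case $G-x-y$ has more
than $3n$ edges, and Minc's bound applies. Induction on $m$, used with $t=0$,
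completes this case.

\smallskip
Choose $x^*\in X$ and $y^*\in Y$ to minimize $\Phi(G-x^*-y^*)$. Let $H=G-x^*-y^*$ and
$Z=\Phi(G)/\Phi(H)$.

\step{Step 3}{$\Phi(H)\le K\tau/100$.}
If $Z\le200\rho$, then $c(x,y)\ge1/(200\rho)$ for all $x$ and $y$. In
Lemma~\ref{switch} we have $|I||J|\ge(r-2)(s-2)\ge\rho/4$, so $Q$ is
$\frac1{4000}$-spread. Now Theorem~\ref{spread} with $k=r$ contradicts Step 2. Hence
$Z>200\rho$, and the claim follows.

\step{Step 4}{Lower bounds on $Z$.}
Let $B_1,\dots,B_h$ be the cells of $H$, where $B_i$ has $n_i$ vertices in each part
and $\varphi_i$ perfect matchings. Call $B_i$ \emph{trivial} if it is a single edge.
The cells $B_1$ and $B_h$ are nontrivial, since $n_1\ge r-1$ and $n_h\ge s-1$. Put
$B_0=\{y^*\}$ and $B_{h+1}=\{x^*\}$. An edge of $G$ not inside a cell is a
\emph{link}. It \emph{leaves} the set $B_i$ containing its $X$-end and \emph{enters}
the set $B_l$ containing its $Y$-end, where $l<i$. Let $\delta_i^+$ and $\delta_i^-$
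count the links leaving and entering $B_i$.

Define $f(y)=\Phi(G-x^*-y)/\Phi(H)$; by the choice of $H$ we have $f\ge1$. Fix $i$
with $0\le i\le h$, let $A$ be the subgraph induced by $B_0\cup\dots\cup B_i$, and let
$A'=G-V(A)$. For $y\in Y\cap V(A)$ and $x\in X\cap V(A')$ we have
$\Phi(G-x-y)=\Phi(A-y)\Phi(A'-x)$. In particular, $f(y)=\Phi(A-y)/\Phi(A-y^*)$. Also,
the choice of $H$ gives $\Phi(A'-x)\ge\Phi(A'-x^*)$, so $\Phi(G-x-y)\ge f(y)\Phi(H)$.
Every perfect matching of $G$ uses exactly one link from $A'$ to $A$. Thus
$$Z\ge W_i,\qquad\text{where $W_i$ is the sum of $f(y)$ over the links $xy$ from $A'$
to $A$.}$$
For $y\in B_i$ with $i\ge1$, a perfect matching of $A-y$ uses exactly one link
leaving $B_i$, so
\begin{equation}\label{rec}
\varphi_if(y)=\sum_{x'y'\text{ leaving }B_i}f(y')\,\Phi(B_i-x'-y).
\end{equation}
Hence $f(y)\ge\delta_i^+/\varphi_i$, and
\begin{equation}\label{through}
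Z\ge\delta_i^-\delta_i^+/\varphi_i.
\end{equation}

If $B_i$ is an edge or a cycle, then $\Phi(B_i-x'-y)=1$ in \eqref{rec}. Thus $f$ has a
constant value $f_i$ on $B_i$, and
\begin{equation}\label{tele}
W_i-W_{i-1}=f_i(\delta_i^--\varphi_i).
\end{equation}
A trivial cell has $f_i\ge\delta_i^+\ge r-1\ge2$ and $\delta_i^-\ge s-1\ge2$. Give a
link $xy$ the \emph{value} $f(y)/2$ if it enters a trivial cell, and $f(y)$
otherwise. All values are at least $1$. Let $\nu_i$ be the total value of the links
leaving $B_i$.

Let $I=\{a+1,\dots,a'\}$ be an interval indexing trivial cells, and let $e_I$ count
the links from an index above $I$ to an index below $I$. We claim that
\begin{equation}\label{interval}
Z\ge W_a+\sum_{i\in I}(\delta_i^--1)f_i\ge
e_I+\sum_{i\in I}\delta_i^-\nu_i\ge\rho|I|.
\end{equation}
The first inequality is $Z\ge W_{a'}$ together with \eqref{tele}. For the second,
consider a link $xy$ leaving $B_i$, where $i\in I$. It contributes
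$(\delta_i^--1)f(y)\ge\delta_i^-f(y)/2$ to the sum. If it enters an index below $I$,
then it contributes a further $f(y)$ to $W_a$.

\step{Step 5}{$h\ge2$, and the number $\tau'$ of trivial cells is at least
$0.95\tau$.}
By Minc's bound, a nontrivial cell $B_i$ has at least $n_i-\varphi_i$ vertices in
each part whose degree in $B_i$ is $2$. If $n_i>\varphi_i$, then
$\delta_i^-\delta_i^+\ge\rho(n_i-\varphi_i)^2/4$. Now \eqref{through} and Step 2 give
\begin{equation}\label{size}
n_i\le\varphi_i+5\sqrt\tau\qquad\text{whenever }\Phi(H)/\varphi_i\ge K/4.
\end{equation}
If $h=1$, then Steps 1 and 3 force $r=s=3$, so $K=4$. But then \eqref{size} gives
$n-1\le\tau/25+5\sqrt\tau$, which is false. Hence $h\ge2$.

Put $g_1=\varphi_1/(r-1)!$ and $\ell_1=n_1-r+1$, and similarly
$g_h=\varphi_h/(s-1)!$ and $\ell_h=n_h-s+1$. For the \emph{middle} cells, those with
$1<i<h$, put $g_i=\varphi_i$ and $\ell_i=n_i$. Then $g_i\ge1$, $\sum\ell_i=\tau$, and
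$\prod g_i=\Phi(H)/K\le\tau/100$.

Every nontrivial cell satisfies $\ell_i\le3g_i+5\sqrt\tau$. For $B_1$ with $r\ge4$ and
for $B_h$ with $s\ge4$, this follows from \eqref{growth}; in the other cases it
follows from \eqref{size}. There are at most $2+\log_2\tau$ nontrivial cells, and
$\sum(g_i-1)\le\prod g_i$. Therefore
$$\tau-\tau'\le0.03\tau+(2+\log_2\tau)(3+5\sqrt\tau)\le0.05\tau.$$

\step{Step 6}{All middle cells are trivial, and $\ell_1=\ell_h=0$.}
Steps 2 and 5 give
\begin{equation}\label{slack}
Z\prod g_i=\Phi(G)/K<\tfrac98\rho\tau'.
\end{equation}
If $d$ middle cells are nontrivial, then \eqref{interval} gives
$Z\ge\rho\tau'/(d+1)$, while $\prod g_i\ge2^d$. This contradicts \eqref{slack} if
$d\ge2$, and also if $d=1$ and the nontrivial middle cell $B_l$ has $\varphi_l\ge3$.

Suppose $d=1$ and $\varphi_l=2$, so that $B_l$ is a cycle by Minc's bound. Sum
\eqref{tele} over all middle cells. Since $\delta_l^-\ge2$, the term for $B_l$ is at
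least $\delta_l^--2$. Assign $1$ from this term to each link entering $B_l$. As in
\eqref{interval}, each link leaving a trivial cell $B_i$ then contributes at least
$\delta_i^-$. Hence $Z\ge\rho\tau'-2$, and $g_l=2$ again contradicts \eqref{slack}.

Thus $d=0$, so $Z\ge\rho\tau'$ and $g_1<9/8$. If $r\ge4$, then \eqref{growth} gives
$\ell_1=0$. If $r=3$, then $\varphi_1=2$. In this case $B_1$ is a cycle whose
$X$-vertices are all adjacent to $y^*$, and $f_1=n_1/2$. Suppose $n_1\ge3$. At least
two links leave each trivial cell $B_i$, and at most one of them ends at $y^*$, so
$f_i\ge5/2$. Hence every link leaving a trivial cell has value at least $5/4$, unless
it ends at $y^*$. This gives $\nu_i\ge9/4$, and \eqref{interval} yields
$Z\ge\frac98\rho\tau'$, a contradiction. So $\ell_1=0$, and by symmetry $\ell_h=0$.

\step{Step 7}{The final count.}
Now $\Phi(H)=K$, and there are $\tau$ middle cells. Apply \eqref{interval} to the set
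$I$ of all their indices to obtain $Z\ge e_I+\sum_I\delta_i^+\delta_i^-$. A vertex
adjacent to all of $Y$ lies in $B_h\cup B_{h+1}$, and it has $r$ neighbors in
$B_0\cup B_1$. Thus $e_I\ge rt$, and $Z\ge\rho\tau+rt$.

The $X$-vertices of $B_1$ have $r(r-1)$ incident edges, and the $Y$-vertices of $B_h$
have $s(s-1)$. Hence
$$m\le r(r-1)+s(s-1)+e_I+\sum_{i\in I}(\delta_i^++\delta_i^-+1).$$
Since $\delta_i^+\delta_i^--(\delta_i^++\delta_i^-+1)\ge\rho-(r+s-1)$, we also obtain
$Z\ge\rho\tau+m-m_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sharpness is shown by Construction~\ref{con2}. Let $s=r+t$, and let $G_0$ be the
underlying simple graph of $G^+$. Then $G_0\in\cE(n+t,r,s)$ and $\tau=n-2r+1$.
Theorem~\ref{balanced} gives $t!\,\Phi(G)\ge K(\rho\tau+rt)$, which is the first claim.

Let $\mu=\min_{x,y}\Phi(G_0-x-y)$. Each edge of $G^+$ outside $G_0$ adds at least $\mu$
perfect matchings. Since $|E(G^+)|-m_0=rt+b-b_0$, Theorem~\ref{balanced} gives
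\eqref{edgebound} whenever $\mu\ge K$.

Otherwise, Step 1 above shows that $(r,t)=(3,0)$ and that some graph $H=G_0-x-y$ is
elementary with $\Phi(H)=\mu\in\{2,3\}$. If $\mu=2$, then $H$ is a cycle, and $G_0$ is a
biwheel with or without an edge joining the hubs. Thus $\Phi(G)\ge n^2-4n+9+2b$.

If $\mu=3$, then $H$ has at most $2n-1$ edges, so at least $n-2$ vertices in each part
of $H$ are adjacent to $x$ or $y$. Hence $\Phi(G_0)\ge(n-2)^2$. Since
$|E(G_0)|\le4n-2$, we have $\Phi(G)\ge(n-2)^2+3(b-n+2)$. For $n\ge16$ this is at least
the average of $n^2-4n+9+2b$ and the right side of \eqref{edgebound}, which is
$4(b+2n-7)$.
\end{proof}

\section{Degree and Neighborhood Restrictions}

\begin{construction}\label{con3}
\textit{Sharpness for Theorem~\ref{twohall}.}
Take the disjoint union of $K_{r,r}$, a matching of size $n-r-s$, and $K_{s,s+t}$,
whose part of size $s$ lies in $X$. Join all of $X$ to the $r$ vertices of $Y$ in the
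first graph, and join all of $Y$ to the $s$ vertices of $X$ in the last. Fix
$y\in Y$ in the first graph, and give every edge at $y$ multiplicity $k-r+1$. No edge
between different pieces lies in an $X$-matching, so
$\Phi=r!\,(k-r+1)(s+t)!/t!$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{twohall}]
Let $\kappa=k-r+1$. Passing to $G^+$ and renaming the parameters, it suffices to prove
the following statement.

\smallskip
\textit{Let $s\ge3$ and $n\ge r+s+C$. Let $G$ have a perfect matching, with $n$
vertices in each part, and with neighborhood sizes at least $r$ in $X$ and at least
$s$ in $Y$. Suppose that all vertices of $X$ have degree at least $k$, except possibly
for $t\le s$ vertices adjacent to all of $Y$. Then $\Phi(G)\ge\kappa\,r!\,s!$.}
\smallskip

Deleting the $t$ exceptional vertices and applying \eqref{kwx1} gives
$\Phi(G)\ge\kappa\,r!\,t!$. This settles the case $t=s$. It also shows that the
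statement holds for $s=2$ with the loss of a factor $2$. We use induction on $s$, and
we may assume $t<s$.

\step{Case 1}{$G$ is not elementary.}
The first cell contains no exceptional vertex. Apply \eqref{kwx1} to the first cell
and Hall's bound to the last.

\step{Case 2}{$G$ is elementary.}
Suppose $\Phi(G)<\kappa\,r!\,s!$. Call $x\in X$ \emph{small} if it has at most three
neighbors. Let $G_0$ be the underlying simple graph. For an edge $xy$ with $x$ small,
Ostrand's bound applied to $Y$ gives $\Phi(G_0-x-y)\ge(s-1)(s-2)(s-2)!\ge s!/3$. Also
$\Phi(G_0)\ge18\,s!$ by \eqref{growth}. If there were $18$ small vertices, then
$r\le3$, and counting the matchings with at most one edge outside $G_0$ would give
$\Phi(G)\ge18\,s!+6(k-3)\,s!\ge\kappa\,r!\,s!$. Hence at most $68$ vertices are small or
adjacent to a small vertex.

For $x\in X$ and distinct $y,y'\in Y$, delete $x$ and merge $y$ with $y'$. The resulting
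graph has $\Phi(G-x-y)+\Phi(G-x-y')$ perfect matchings. It satisfies the hypotheses with
$\max\{r-1,1\}$ and $s-1$ in place of $r$ and $s$, and with the same $k$. It therefore
has at least $\kappa(r-1)!\,(s-1)!/2$ perfect matchings, so
$c(x,y)+c(x,y')\ge1/(2rs)$. Averaging over pairs gives
$\sum_{y\in J}c(x,y)\ge|J|/(4rs)$ whenever $|J|\ge2$.

Apply Lemma~\ref{switch} at a vertex that is neither small nor adjacent to a small
vertex. Here $|I|\ge s/3$ and $|J|\ge\max\{2,r/2\}$, so we may take $\eta=1/24$. Thus $Q$
is $\frac1{120}$-spread, and Theorem~\ref{spread} gives a contradiction. (When $r=1$,
apply that theorem with $r=2$ and with $\max\{k,2\}$ in place of $k$. This is allowed
because $G$ is elementary.)
\end{proof}

Finally, we show that the constant $C$ cannot be removed from Theorem~\ref{main} or
Theorem~\ref{twohall}.

\begin{construction}\label{small}
Let $G$ be the Cartesian product of $K_2$ with the graph obtained from $K_{r,r}$ by
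deleting a perfect matching, where $r\ge3$. It is connected, bipartite, and
$r$-regular, so it is elementary, with $n=2r$. A perfect matching uses, for some $i$,
exactly $i$ edges from each of the two matchings that join the copies. These can be
chosen in $\binom ri^2$ ways. What remains of each copy is $K_{r-i,r-i}$ minus a
matching of size at least $r-2i$. It has at most $(r-i)!$ perfect matchings, and it has
$(1+o(1))(r-i)!/\e$ of them when $i$ is fixed and $r\to\infty$. Hence
$$\frac{\Phi(G)}{(r!)^2}\longrightarrow\e^{-2}\sum_{i\ge0}\frac1{(i!)^2}<\frac13,$$
whereas both theorems would give $\Phi(G)\ge(1-o(1))(r!)^2$.
\end{construction}

Our methods do not determine the minimum in Theorem~\ref{main} for $r<n<2r+C$.

\begin{question}
Does the formula in Theorem~\ref{main} hold for all $n\ge2r+1$ when $r$ is sufficiently
large? What is the minimum when $n\le2r$?
\end{question}

\begin{thebibliography}{99}
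\bibitem{AO} N. Anari and S. Oveis Gharan, A generalization of permanent inequalities
and applications in counting and optimization, \emph{Proc. STOC 2017};
arXiv:1702.02937.
\bibitem{CLM} M. H. de Carvalho, C. L. Lucchesi, and U. S. R. Murty, On the number of
perfect matchings in a bipartite graph, \emph{SIAM J. Discrete Math.} 27 (2013),
940--958.
\bibitem{FZ} X. Feng and J. Zhou, The biwheel conjecture for braces, arXiv:2610.12955.
\bibitem{Gi} P. M. Gibson, A lower bound for the permanent of a $(0,1)$-matrix,
\emph{Proc. Amer. Math. Soc.} 33 (1972), 245--246.
\bibitem{Gu} L. Gurvits, Van der Waerden/Schrijver--Valiant like conjectures and stable
(aka hyperbolic) homogeneous polynomials: one theorem for all, \emph{Electron. J.
Combin.} 15 (2008), R66.
\bibitem{Gu2} L. Gurvits, Unleashing the power of Schrijver's permanental inequality
with the help of the Bethe approximation, arXiv:1106.2844.
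\bibitem{MH} M. Hall, Jr., Distinct representatives of subsets, \emph{Bull. Amer. Math.
Soc.} 54 (1948), 922--926.
\bibitem{Ha} D. J. Hartfiel, A lower bound on the permanent of a $(0,1)$-matrix,
\emph{Proc. Amer. Math. Soc.} 39 (1973), 83--85.
\bibitem{JSV} M. Jerrum, A. Sinclair, and E. Vigoda, A polynomial-time approximation
algorithm for the permanent of a matrix with nonnegative entries, \emph{J. ACM} 51
(2004), 671--697.
\bibitem{KWX} A. V. Kostochka, D. B. West, and Z. Xiang, Sharp lower bounds for the
number of maximum matchings in bipartite multigraphs, arXiv:2211.10427.
\bibitem{LL} Y. Liu and G. Liu, Number of maximum matchings of bipartite graphs with
positive surplus, \emph{Discrete Math.} 274 (2004), 311--318.
\bibitem{LP} L. Lov\'asz and M. D. Plummer, \emph{Matching Theory}, North-Holland, 1986.
\bibitem{Mi} H. Minc, On lower bounds for permanents of $(0,1)$ matrices, \emph{Proc.
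Amer. Math. Soc.} 22 (1969), 117--123.
\bibitem{Os} P. A. Ostrand, Systems of distinct representatives, II, \emph{J. Math.
Anal. Appl.} 32 (1970), 1--4.
\bibitem{Sc} A. Schrijver, Counting 1-factors in regular bipartite graphs, \emph{J.
Combin. Theory Ser. B} 72 (1998), 122--135.
\end{thebibliography}

\end{document}
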